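# Weighted Fano fourfolds of K3 type: a short proof and a corrected list

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertini, Denisi, Fatighenti and Grossi state that the weighted Fano fourfold hypersurfaces of K3 type with singular locus of dimension at most one form 244 families, and that those other than cubics are rational. We give a short proof of the classification and of the rationality statement. A matching argument and a congruence modulo 4 replace their long case analysis. The number 244 is incorrect: there are 573 families, and we list them all.

## 1. Introduction

We work over ℂ. A hypersurface $X=X_d\subset\mathbb P=\mathbb P(a_0,\dots,a_n)$ is:

- *quasi-smooth* if its affine cone is smooth away from the origin;
- a *linear cone* if $d=a_i$ for some $i$;
- *well-formed* if any $n$ of the weights have gcd 1 and $X\cap\operatorname{Sing}\mathbb P$ has codimension at least 2 in $X$.

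An *FK3 fourfold* is a quasi-smooth, well-formed $X_d\subset\mathbb P(a_0,\dots,a_5)$, not a linear cone, with
$$a_0+\dots+a_5=2d.\tag{1}$$
Equation (1) is the "FK3 condition" under which [BDFG, §2.2] works; see Remark 2 for its relation to Hodge numbers. As in [BDFG], a *family* is specified by the degree and the unordered weights.

### Previous results

The main theorem of [BDFG] asserts that the FK3 fourfolds with $\dim\operatorname{Sing}X\le1$ form exactly 244 families, and that every such fourfold other than a cubic is rational. I know of no other proof.

The central step there is that, except for the cubic, two of the weights add up to $d$. It takes three propositions, four auxiliary claims and several dozen nested subcases, some left to the reader. The remaining four weights are then found in the following classical list.

**Reid's list** ([R, Theorem 4.5], [IF, 13.3]; see also [JK]). *Up to order, there are exactly 95 quadruples $b=(b_1,\dots,b_4)$ of positive integers such that, with $d=\sum b_i$:*

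- *$\mathbb P(b)$ contains a quasi-smooth surface of degree $d$;*
- *any three of the $b_i$ have gcd 1, and the gcd of any two divides $d$.*

The quadruples are reproduced in §4. For each one, put
$$M(b)=\text{the product of the primes that divide two of the }b_i .$$
Note that $M(b)$ divides $d$.

### The result

**Theorem.**

**(a)** *The families of FK3 fourfolds with $\dim\operatorname{Sing}X\le1$ are the cubics $X_3\subset\mathbb P^5$ and the families*
$$X_d\subset\mathbb P(b_1,b_2,b_3,b_4,\,s,\,d-s),$$
*where $b$ is in Reid's list, $d=\sum b_i$, $1\le s\le d/2$ and $\gcd(s,M(b))=1$. Each family occurs once in this description. There are exactly 573 families.*

**(b)** *Every such fourfold other than a cubic has equation $uv+g(x_1,\dots,x_4)=0$ in suitable weighted coordinates, and is rational.*

The theorem of [BDFG] is therefore false as printed, because its table is incomplete. Remark 1 gives a missing family that can be checked directly. The theorem above proves their finiteness and rationality assertions in full and corrects the list.

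### What is new, and credit

The main simplification is Proposition 2, which replaces the whole case analysis. It also proves more, since it needs no hypothesis on the singular locus. The criterion $\gcd(s,M(b))=1$, which replaces the inspection of candidates one at a time, and the resulting count are also new.

The outline (find two complementary weights, use Reid's list, project) is that of [BDFG]. They also close many of their subcases by finding four even weights. Lemmas 1 and 4 are standard; compare [KS, Lemma 1] and [DM, Lemma 2.5]. The pairing of a weight $a\in(d/3,d/2)$ with a weight $d-2a$, and the averaging in Case 1 below, are taken from Kreuzer and Skarke [KS, Lemma 2 and Corollary 1]. Our observation is that the pairing extends below $d/3$, and that the parity of the partners then settles the hard case. All these steps are proved here.

Besides Reid's list, the proof quotes only the following standard fact. Both are also used in [BDFG].

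**Singular loci** ([IF, §5], [Di, Proposition 8]). *For a prime $p$, let $\Pi_p\subset\mathbb P$ be the locus where $x_i=0$ for all $i$ with $p\nmid a_i$. If any $n$ of the weights have gcd 1, then $\operatorname{Sing}\mathbb P=\bigcup_p\Pi_p$. If $X$ is quasi-smooth and well-formed, then $\operatorname{Sing}X=X\cap\operatorname{Sing}\mathbb P$.*

## 2. Two weights add up to the degree

Call a weighted homogeneous polynomial $f$ of degree $d$ *nondegenerate* if all weights satisfy $0<a_i<d$ and the origin is the only critical point of $f$.

This holds exactly when $\{f=0\}$ is quasi-smooth and not a linear cone. Indeed, all critical points lie on $\{f=0\}$ by Euler's formula. Also, if $f$ has no linear term, then a variable of weight greater than $d$, being absent from $f$, would give a whole axis of critical points.

**Lemma 1.** *If $f$ is nondegenerate, then for every integer $m\ge1$,*
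$$\#\{i: m\mid a_i\}\ \le\ \#\{j: m\mid d-a_j\}.$$

*Proof.* Let $V$ be the linear subspace where $x_i=0$ for all $i$ with $m\nmid a_i$. The derivative $\partial_jf$ has degree $d-a_j$, so it vanishes on $V$ unless $m\mid d-a_j$. At least $\dim V$ equations are needed to cut out the origin in $V$. ∎

**Proposition 2.** *Let $f$ be nondegenerate of degree $d$, with weights $a_0\le\dots\le a_5$ of sum $2d$. Suppose that $a_i+a_j\ne d$ for all $i\ne j$. Then either all weights equal $d/3$, or at least four weights are even.*

*Proof.* By Lemma 1 with $m=a_i$, each index $i$ satisfies a relation
$$d=ka_i+a_j\qquad\text{for some } j \text{ and some integer } k\ge1 .$$
By hypothesis, $k=1$ is possible only if $j=i$ and $a_i=d/2$. So all weights are at most $d/2$. At most one equals $d/2$, so $a_4<d/2$. The relation for $i=4$ thus has $k\ge2$, which gives
$$a_4\le (d-a_0)/2.\tag{2}$$

Call an index $i$ *large* if
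$$(d-a_0)/3<a_i<d/2 .$$
For a large $i$, every relation as above has $k=2$. By Lemma 1 with $m=a_i$, the value $d-2a_i$ then occurs among the weights at least as often as $a_i$ does. Hence there is an **injective** map $\pi$ from the large indices to $\{0,\dots,5\}$ with
$$a_{\pi(i)}=d-2a_i .$$
We call $\pi(i)$ the *partner* of $i$.

*Case 1: $a_5<d/2$.* Every $i$ with $a_i>d/3$ is large, and its partner has weight less than $d/3$. For these $i$, the pairs $\{i,\pi(i)\}$ are therefore disjoint, and each has total weight $d-a_i<2d/3$. All weights outside these pairs are at most $d/3$. Since the six weights have average $d/3$, there are no such pairs, and all weights equal $d/3$.

*Case 2: $a_5=d/2$.* Now $d$ is even, so every partner has even weight. Among six integers with even sum, the number of even ones is even. It therefore suffices to find three even weights.

If the index 2 is large, then so are 3 and 4, and their three partners suffice.

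Otherwise $a_1\le a_2\le(d-a_0)/3$. Together with (2), this gives
$$a_3=\frac{3d}{2}-a_0-(a_1+a_2+a_4)\ \ge\ \frac{3d}{2}-a_0-\frac76(d-a_0)=\frac d3+\frac{a_0}{6}>\frac d3 .$$
So 3 and 4 are large. Their two partners have weight less than $d/3$, and hence lie outside $\{3,4,5\}$. If one of $a_3,a_4,a_5$ is even, we are done. If all three are odd, then the partners' weights
$$2(a_5-a_3)\quad\text{and}\quad 2(a_5-a_4)$$
are divisible by 4, while $d=2a_5\equiv2\pmod 4$. Lemma 1 with $m=4$ now provides a weight congruent to 2 modulo 4. This is a third even weight. ∎

## 3. Proof of the theorem

**Lemma 3.** *Let $f$ be nondegenerate with six weights satisfying (1). Then $X=\{f=0\}$ is well-formed with $\dim\operatorname{Sing}X\le1$ if and only if no prime divides four of the weights.*

*Proof.* If $X$ is well-formed and $p$ divides four weights, then $\operatorname{Sing}X$ contains $X\cap\Pi_p$, which has dimension at least 2.

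Conversely, suppose that no prime divides four weights. Then $\operatorname{Sing}\mathbb P=\bigcup\Pi_p$, and each $\Pi_p$ has dimension at most 2. It suffices to show that $X$ contains no two-dimensional $\Pi_p$.

Suppose it does. On the three-dimensional cone over $\Pi_p$, the polynomial $f$ vanishes, and hence so do the three derivatives $\partial_if$ with $p\mid a_i$. As in Lemma 1, none of the other three derivatives can vanish identically there. So the three weights not divisible by $p$ are all congruent to $d$ modulo $p$. In particular $p\nmid d$. But (1) now gives $2d\equiv3d\pmod p$, a contradiction. ∎

**Lemma 4.** *Let $f$ be nondegenerate, and suppose that two variables $u,v$ have weights $s\le t$ with $s+t=d$. After a graded change of coordinates, $f=uv+g$, where $g$ is a nondegenerate polynomial in the other variables.*

*Proof.* We may assume that the monomial $v^2$ does not occur in $f$. This is automatic if $s<t$. If $s=t$, it is achieved by a linear change of $u,v$, because a binary quadratic form over ℂ has a nontrivial zero.

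Since $2t\ge d$, we then have $f=vh+r$, with $h,r$ independent of $v$ and $\deg h=s$. The $v$-axis is not critical, so $h$ has a nonzero linear term. Renaming variables of weight $s$, we may assume that this term involves $u$. By degree, no other monomial of $h$ involves $u$, so we can take $h$ as the new coordinate $u$.

Write $r=ur_1+g$ with $g$ independent of $u$, and take $v+r_1$ as the new coordinate $v$. Then $f=uv+g$. The critical points of $f$ are those of $g$, with $u=v=0$, so $g$ is nondegenerate. ∎

**Reduction to Reid's list.** Let $X$ be an FK3 fourfold with $\dim\operatorname{Sing}X\le1$. By Lemma 3, no prime divides four weights. If all weights are equal, they therefore equal 1, and $X$ is a cubic.

Otherwise Proposition 2 gives two weights $s$ and $d-s$, with $s\le d/2$. By Lemma 4, the equation of $X$ is $uv+g=0$, where $g$ is nondegenerate with weights $b_1,\dots,b_4$ of sum $d$.

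Suppose that $m=\gcd(b_1,b_2)$ does not divide $d$. Lemma 1, applied to $g$, forces $b_3\equiv b_4\equiv d\pmod m$. Then $d=\sum b_i\equiv2d\pmod m$, a contradiction. By symmetry, the gcd of any two $b_i$ divides $d$. A prime dividing three of the $b_i$ would therefore divide $d$, and hence all four, which is excluded. So $b$ is in Reid's list.

**Which $s$ occur.** Take any $b$ in Reid's list, a nondegenerate $g$ of degree $d=\sum b_i$ with these weights, and any integer $1\le s\le d/2$. Then $uv+g$ is nondegenerate with weights $(b,s,d-s)$, and these satisfy (1).

A prime divides at most two of the $b_i$. So it divides four of the six weights exactly when it divides $M(b)$, $s$ and $d-s$. Since $M(b)\mid d$, the condition of Lemma 3 is precisely $\gcd(s,M(b))=1$.

**No repetitions.** Two pairs of indices, each of total weight $d$, cannot be disjoint: the other two weights are positive, and the total is $2d$. If the pairs share an index, they carry the same two weights. So the six weights determine $\{s,d-s\}$, and hence $b$.

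**Rationality.** The hypersurface $uv+g=0$ is irreducible, since $g\ne0$. Where $u\ne0$, its equation reads $v=-g/u$. Forgetting $v$ is therefore a birational map from $X$ to $\mathbb P(b_1,\dots,b_4,s)$, which is toric and hence rational.

This proves the theorem apart from the number 573, which we now compute.

## 4. The list

Let $N$ be the number of integers $1\le s\le d/2$ coprime to $M=M(b)$. If $M=1$, then $N=\lfloor d/2\rfloor$.

If $M>1$, there are $d\varphi(M)/M$ integers in $[1,d-1]$ coprime to $M$, where $\varphi$ is Euler's function. The involution $s\mapsto d-s$ acts on them with at most one fixed point, so
$$N=\left\lceil \frac{d\,\varphi(M)}{2M}\right\rceil .$$

Each entry below stands for the $N$ families $X_d\subset\mathbb P(b,s,d-s)$ with $1\le s\le d/2$ and $\gcd(s,M)=1$.

| $d$ | $b$ | $M$ | $N$ | $d$ | $b$ | $M$ | $N$ | $d$ | $b$ | $M$ | $N$ |
|--:|:--|--:|--:|--:|:--|--:|--:|--:|:--|--:|--:|
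| 4 | 1,1,1,1 | 1 | 2 | 17 | 2,3,5,7 | 1 | 8 | 27 | 2,5,9,11 | 1 | 13 |
| 5 | 1,1,1,2 | 1 | 2 | 18 | 1,2,6,9 | 6 | 3 | 27 | 5,6,7,9 | 3 | 9 |
| 6 | 1,1,1,3 | 1 | 3 | 18 | 1,3,5,9 | 3 | 6 | 28 | 1,4,9,14 | 2 | 7 |
| 6 | 1,1,2,2 | 2 | 2 | 18 | 1,4,6,7 | 2 | 5 | 28 | 3,4,7,14 | 14 | 6 |
| 7 | 1,1,2,3 | 1 | 3 | 18 | 2,3,4,9 | 6 | 3 | 28 | 4,6,7,11 | 2 | 7 |
| 8 | 1,1,2,4 | 2 | 2 | 18 | 2,3,5,8 | 2 | 5 | 30 | 1,4,10,15 | 10 | 6 |
| 8 | 1,2,2,3 | 2 | 2 | 18 | 3,4,5,6 | 6 | 3 | 30 | 1,6,8,15 | 6 | 5 |
| 9 | 1,1,3,4 | 1 | 4 | 19 | 3,4,5,7 | 1 | 9 | 30 | 2,3,10,15 | 30 | 4 |
| 9 | 1,2,3,3 | 3 | 3 | 20 | 1,4,5,10 | 10 | 4 | 30 | 2,6,7,15 | 6 | 5 |
| 10 | 1,1,3,5 | 1 | 5 | 20 | 2,3,5,10 | 10 | 4 | 30 | 3,4,10,13 | 2 | 8 |
| 10 | 1,2,2,5 | 2 | 3 | 20 | 2,4,5,9 | 2 | 5 | 30 | 4,5,6,15 | 30 | 4 |
| 10 | 1,2,3,4 | 2 | 3 | 20 | 2,5,6,7 | 2 | 5 | 30 | 5,6,8,11 | 2 | 8 |
| 11 | 1,2,3,5 | 1 | 5 | 20 | 3,4,5,8 | 2 | 5 | 32 | 2,5,9,16 | 2 | 8 |
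| 12 | 1,1,4,6 | 2 | 3 | 21 | 1,3,7,10 | 1 | 10 | 32 | 4,5,7,16 | 2 | 8 |
| 12 | 1,2,3,6 | 6 | 2 | 21 | 1,5,7,8 | 1 | 10 | 33 | 3,5,11,14 | 1 | 16 |
| 12 | 1,2,4,5 | 2 | 3 | 21 | 2,3,7,9 | 3 | 7 | 34 | 3,4,10,17 | 2 | 9 |
| 12 | 1,3,4,4 | 2 | 3 | 21 | 3,5,6,7 | 3 | 7 | 34 | 4,6,7,17 | 2 | 9 |
| 12 | 2,2,3,5 | 2 | 3 | 22 | 1,3,7,11 | 1 | 11 | 36 | 1,5,12,18 | 6 | 6 |
| 12 | 2,3,3,4 | 6 | 2 | 22 | 1,4,6,11 | 2 | 6 | 36 | 3,4,11,18 | 6 | 6 |
| 13 | 1,3,4,5 | 1 | 6 | 22 | 2,4,5,11 | 2 | 6 | 36 | 7,8,9,12 | 6 | 6 |
| 14 | 1,2,4,7 | 2 | 4 | 24 | 1,3,8,12 | 6 | 4 | 38 | 3,5,11,19 | 1 | 19 |
| 14 | 2,2,3,7 | 2 | 4 | 24 | 1,6,8,9 | 6 | 4 | 38 | 5,6,8,19 | 2 | 10 |
| 14 | 2,3,4,5 | 2 | 4 | 24 | 2,3,7,12 | 6 | 4 | 40 | 5,7,8,20 | 10 | 8 |
| 15 | 1,2,5,7 | 1 | 7 | 24 | 2,3,8,11 | 2 | 6 | 42 | 1,6,14,21 | 42 | 6 |
| 15 | 1,3,4,7 | 1 | 7 | 24 | 3,4,5,12 | 6 | 4 | 42 | 2,5,14,21 | 14 | 9 |
| 15 | 1,3,5,6 | 3 | 5 | 24 | 3,4,7,10 | 2 | 6 | 42 | 3,4,14,21 | 42 | 6 |
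| 15 | 2,3,5,5 | 5 | 6 | 24 | 3,6,7,8 | 6 | 4 | 44 | 4,5,13,22 | 2 | 11 |
| 15 | 3,3,4,5 | 3 | 5 | 24 | 4,5,6,9 | 6 | 4 | 48 | 3,5,16,24 | 6 | 8 |
| 16 | 1,2,5,8 | 2 | 4 | 25 | 4,5,7,9 | 1 | 12 | 50 | 7,8,10,25 | 10 | 10 |
| 16 | 1,3,4,8 | 2 | 4 | 26 | 1,5,7,13 | 1 | 13 | 54 | 4,5,18,27 | 6 | 9 |
| 16 | 1,4,5,6 | 2 | 4 | 26 | 2,3,8,13 | 2 | 7 | 66 | 5,6,22,33 | 66 | 10 |
| 16 | 2,3,4,7 | 2 | 4 | 26 | 2,5,6,13 | 2 | 7 | | | | |
| | **Sum** | | **119** | | **Sum** | | **197** | | **Sum** | | **256** |

Adding the cubic gives $119+197+256+1=573$ families. This completes the proof of the theorem. ∎

## 5. Two remarks on the original statement

**Remark 1 (the list of 244 is incomplete).** Consider
$$\{x^{10}+y^{10}+xz^3+w^2+uv=0\}\subset\mathbb P(1,1,3,5,4,6),$$
with coordinates $x,y,z,w,u,v$ in that order. The degree is 10 and the weights sum to 20. The partial derivatives vanish simultaneously only at the origin. No prime divides three of the weights, so even the ambient space has a singular locus of dimension at most one. This fourfold satisfies every hypothesis of [BDFG], but its weights are not among the degree 10 entries (rows 25–34) of their Table 1.

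Similarly, that table has one of the nine families of degree 19, and none of degree 34, 50 or 54. Its rows 111, 131, 163 and 229 do not satisfy (1), and appear to be misprints.

**Remark 2 (the meaning of "K3 type").** In [BDFG], K3 type is first defined by $h^{4,0}=0$ and $h^{3,1}=1$. It is then identified with (1), which their proofs use throughout. Condition (1) does imply these Hodge numbers. The converse fails, and the finiteness assertion requires the reading (1).

To see this, take any $m\ge1$ and consider
$$\{x^{42m}+y^7+z^3+w^2+uv=0\}\subset\mathbb P(1,6m,14m,21m,1,42m-1).$$
This hypersurface is quasi-smooth. The ambient singular locus lies in the union of a point and the plane $x=u=v=0$, and the hypersurface does not contain that plane. So it is well-formed, with singular locus of dimension at most one. It is Fano, since $\sum a_i=83m+1>d=42m$.

By the residue theorem [Do, Theorem 4.3.2], $h^{4,0}$ and $h^{3,1}$ are the dimensions of the Jacobian ring in degrees $d-\sum a_i<0$ and $2d-\sum a_i=m-1$. The second space has basis $x^{m-1}$. Hence $h^{4,0}=0$ and $h^{3,1}=1$ for every $m$, whereas (1) holds only for $m=1$.
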